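# On the optimality of tree thresholding among all estimation procedures

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the white noise model, we ask whether some procedure is best in the maxiset sense. We prove that one is, provided that only functional spaces stable under $C^1$ changes of variables are compared. For every usual nonparametric rate there is a greatest stable space on which the rate can be attained, and a pruned wavelet tree attains it there. No assumption is made on the competing procedures. The order of regularity is sharp: with $C^\gamma$ changes of variables, $\gamma>1$, a greatest space no longer exists. The main step is to compute, up to constants and for every $f\in\mathbb L_p$, the trade-off between precision and metric entropy for the set of deformations of $f$.

**AMS subject classifications:** 62G05, 62G20, 41A46.
**Keywords and phrases:** change of variables, maxiset, metric entropy, minimax risk, thresholding methods, tree approximation.

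## 1. Introduction

Suppose that a function $f$ is observed in noise of level $\epsilon$. The classical way to judge a procedure $\hat f$ is to fix a class $\mathcal F$ and to compare the worst risk of $\hat f$ on this class with

$$\rho_{\mathcal F}(\epsilon)=\inf_{\hat f}\sup_{f\in\mathcal F}\mathbb E\|\hat f-f\|_2^2 .$$

The verdict depends on the choice of $\mathcal F$. To avoid this choice, Cohen, DeVore, Kerkyacharian and Picard [7] and Kerkyacharian and Picard [14] fix a rate $r=(r_\epsilon)$ and study the maxiset

$$MS(\hat f,r)=\Big\{f\in\mathbb L_2:\ \sup_{0<\epsilon\le1/2}r_\epsilon^{-1}\,\mathbb E\|\hat f-f\|_2^2<\infty\Big\}.$$

Procedures are then ordered by inclusion of their maxisets.

This order has led to a sequence of improvements. Autin [1] introduced the hard tree rule, a wavelet analogue of Lepski's method, and showed that its maxiset contains that of hard thresholding. Autin, Freyermuth and von Sachs found the best rule within a family of vertical block rules [2] and within a family of horizontal ones [4]. They also combined rules whose maxisets are not nested [3]. Autin, Le Pennec, Loubes and Rivoirard [5] identified the maxisets of model selection rules with approximation spaces. Each of these works compares procedures of a prescribed form. They leave open whether the improvements ever stop.

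Without a further requirement they never stop, since a procedure can be tailored to any given function. The requirement studied here is that being well estimated should not depend on the coordinates. We define the *stable part* of a maxiset by

$$MS^*(\hat f,r)=\{f:\ f\circ\phi\in MS(\hat f,r)\text{ for every }C^1\text{ diffeomorphism }\phi\}.$$

Hölder, Sobolev and Besov spaces of smoothness $0<s<1$ are stable in this sense, and so is $BV$. Our goal is to prove that one procedure $\tilde f_P$, obtained by pruning the wavelet tree, satisfies

$$MS^*(\hat f,r)\subseteq MS^*(\tilde f_P,r)\qquad\text{for every procedure }\hat f. \tag{1.1}$$

This holds in every dimension and for all usual nonparametric rates at once. The competitor may use kernels, curvelets, patches or neural networks, and may be designed with the knowledge of $f$ and $r$. We also describe the right-hand side of (1.1) explicitly, and show that $C^1$ cannot be replaced by $C^\gamma$ for any $\gamma>1$.

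The procedure $\tilde f_P$ is not new. It is a form of dyadic CART (Engel [10], Donoho [9]), and its risk bound follows from the theory of Birgé and Massart [17]. What is new is the converse: whenever a function needs a large tree, its deformations form a large set. The closest result in spirit is that of Donoho [8], where invariance of a class under sign changes of coefficients forces thresholding to be nearly optimal. Our invariance involves no basis, our result applies to each function separately, and no logarithm is lost. Tree approximation was shown to be optimal for Besov balls by Cohen, Dahmen, Daubechies and DeVore [6]. Lower bounds at generic functions of a Besov space were obtained by Fraysse [11] for classes of shrinkage rules.

Section 2 gives the model and the definitions, and Section 3 describes the procedure. The minimax and maxiset results are stated in Sections 4 and 5. Section 6 discusses their consequences and their sharpness, and Section 7 concludes. The proofs are in the Appendix.

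## 2. Model and definitions

### 2.1. Model

We observe

$$X_\epsilon(dx)=f(x)\,dx+\epsilon W(dx),\qquad x\in\mathbb T^d=\mathbb R^d/\mathbb Z^d,$$

where $f\in\mathbb L_2(\mathbb T^d)$ and $W$ is a Gaussian white noise. Distances on $\mathbb T^d$ and Lipschitz constants refer to the supremum norm, so the open ball $B(x,u)$ is a cube.

A dyadic cube $Q$ has centre $x_Q$ and side $\ell_Q$. We use a periodized orthonormal basis of compactly supported wavelets. It consists of the constant $1$ and of $2^d-1$ wavelets for each $Q$, gathered in a vector $\psi_Q$. These have mean zero and vanish at distance greater than $L_\psi\ell_Q$ from $x_Q$. The Haar basis is allowed unless otherwise stated. The data are $y_0=X_\epsilon(1)$ and

$$y_Q=\beta_Q+\epsilon Z_Q,\qquad \beta_Q=\int f\psi_Q,$$

where the $Z_Q$ are independent standard Gaussian vectors. For vectors of coefficients, $|\cdot|$ is the Euclidean norm.

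### 2.2. Definitions

**Definition 2.1.** *A positive measurable rate $r$ is admissible if, for some $C$ and all $0<\epsilon\le1/2$,*

$$\epsilon^2\Big(1+\int_\epsilon^{1/2}r_\sigma\,\sigma^{-3}d\sigma\Big)\le C\,r_\epsilon .$$

The rates $\epsilon^{4s/(2s+d)}\log^a(1/\epsilon)$ with $s>0$ and $a\in\mathbb R$ are admissible.

A bijection of $\mathbb T^d$ is $L$-bi-Lipschitz if it and its inverse are $L$-Lipschitz. It then changes volumes by a factor at most $L^d$. We write $\mathrm{Diff}^1$ for the group of $C^1$ diffeomorphisms with the $C^1$ topology. It is a Baire space.

**Definition 2.2.** *For $0<\eta\le1/2$, let $\mathcal D_\eta$ be the set of maps $\phi=\mathrm{id}+v$, where $v:\mathbb T^d\to\mathbb R^d$ is $C^\infty$, $\eta$-Lipschitz and bounded by $\eta$. The orbit of $f$ is*

$$\mathcal O_\eta(f)=\{f\circ\phi:\ \phi\in\mathcal D_\eta\}.$$

The elements of $\mathcal D_\eta$ are $2$-bi-Lipschitz diffeomorphisms.

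**Definition 2.3.** *Let $1\le p<\infty$, $f\in\mathbb L_p$ and $\omega(f,A)=\inf_{a\in\mathbb R}\int_A|f-a|^p$. A bandwidth is a $\frac12$-Lipschitz function $h:\mathbb T^d\to(0,\frac18]$. We put*

$$b(f,h)=\int\frac{\omega\big(f,B(x,h(x))\big)}{h(x)^d}\,dx,\qquad N(h)=\int\frac{dx}{h(x)^d},$$

$$K_p(f,t)=\inf_h\,\{b(f,h)+tN(h)\},\qquad t>0 .$$

## 3. Construction of the procedure

### 3.1. Definition of the pruned tree procedure

A *tree* is a finite set of dyadic cubes that contains all the ancestors of its elements. Put $\kappa=6\cdot2^d$. The procedure is

$$\tilde f_P=y_0+\sum_{Q\in\hat T}y_Q\cdot\psi_Q,\qquad \hat T=\arg\max_{T}\sum_{Q\in T}\big(|y_Q|^2-\kappa\epsilon^2\big).$$

We shall use the following result.

**Theorem 3.1** (Birgé and Massart; [17, Theorem 4.2]). *Let $(S_m)$ be a countable family of subspaces of $\mathbb L_2$ of finite dimensions $D_m$. Let $x_m>0$ satisfy $\Sigma=\sum e^{-x_m}<\infty$, and let $\mathrm{pen}(m)\ge K\epsilon^2(\sqrt{D_m}+\sqrt{2x_m})^2$ with $K>1$. Then the penalized least squares estimator exists almost surely, and its risk is at most*

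$$C(K)\Big[\inf_m\{\mathrm{dist}^2(f,S_m)+\mathrm{pen}(m)\}+(1+\Sigma)\epsilon^2\Big].$$

The risk of $\tilde f_P$ is governed by

$$E(f,t)=\inf_T\Big\{\sum_{Q\notin T}|\beta_Q|^2+t(|T|+1)\Big\}.$$

**Proposition 3.1.** *With constants depending only on $d$,*

$$c\,E(f,\epsilon^2)\le\mathbb E\|\tilde f_P-f\|_2^2\le C\,E(f,\epsilon^2).$$

*The lower bound holds for any data-driven choice of the tree.*

Equivalences of this kind were proved at the level of rates in [5].

### 3.2. Algorithm

In practice one chooses a maximal scale $J$ and puts $V_Q=0$ when $\ell_Q=2^{-J}$. Then:

- compute, from fine scales to coarse ones, $V_Q=\big(|y_Q|^2-\kappa\epsilon^2+\sum_{Q'\text{ child of }Q}V_{Q'}\big)_+$;
- keep $y_Q$ if $V$ is positive at $Q$ and at all its ancestors.

The cost is linear in the number of coefficients. By Theorem 3.1, the truncation adds at most $C\sum_{\ell_Q\le2^{-J}}|\beta_Q|^2$ to the risk bound. In the sequel there is no truncation.

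### 3.3. Connection with local bandwidth selection

For $p=2$, the terms $b(f,h)$ and $\epsilon^2N(h)$ play the roles of squared bias and variance of a local average with bandwidth $h$. Lepski's rule [16] balances these terms at each point, whereas $K_2(f,\epsilon^2)$ balances their integrals over Lipschitz bandwidths. This second balance does not depend on the coordinates, and $\tilde f_P$ achieves it.

**Proposition 3.2.** *(i) If $\phi$ is $L$-bi-Lipschitz, then $K_p(f\circ\phi,t)\le L^{3d}K_p(f,t)$.*

*(ii) $E(f,t)\le C\,K_2(f,t)$, where $C$ depends only on $d$ and $L_\psi$.*

## 4. Minimax result

The main theorem says that a small random deformation of $f$ is unlikely to fall near any given function.

**Theorem 4.1.** *Let $1\le p<\infty$ and $0<\eta\le1/2$. There is $c=c(d,p,\eta)>0$ with the following property. For every $f\in\mathbb L_p$ and $\tau>0$, there is a finitely supported probability $\mu$ on $\mathcal D_\eta$ such that*

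$$\sup_{g\in\mathbb L_p}\int\exp\Big(-\frac{\|f\circ\phi-g\|_p^p}{\tau}\Big)\,\mu(d\phi)\le\exp\Big(1-c\,\frac{K_p(f,\tau)}{\tau}\Big).$$

Let $H_p(\mathcal F,\delta)$ be the logarithm of the least number of closed $\mathbb L_p$-balls of radius $\delta$ that cover $\mathcal F$.

**Theorem 4.2.** *For every $f\in\mathbb L_p$ and $t>0$, with constants depending only on $d,p,\eta$,*

$$c\,K_p(f,t)\le t+\inf_{\delta>0}\big\{\delta^p+t\,H_p(\mathcal O_\eta(f),\delta)\big\}\le C\,K_p(f,t).$$

The quantity $\rho_{\mathcal O_\eta(f)}$ is the minimax risk of an oracle who knows the target up to a small deformation. The next result compares $\tilde f_P$ with this oracle.

**Theorem 4.3.** *For every $f\in\mathbb L_2$ and $\epsilon>0$, with constants depending only on $d,\eta,L_\psi$,*

$$\sup_{g\in\mathcal O_\eta(f)}\mathbb E_g\|\tilde f_P-g\|_2^2\le C\,K_2(f,\epsilon^2)\le C'\epsilon^2\Big(1+\int_\epsilon^\infty\rho_{\mathcal O_\eta(f)}(\sigma)\,\frac{d\sigma}{\sigma^3}\Big).$$

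Since $\rho_{\mathcal O_\eta(f)}\le2^d\|f\|_2^2$, we obtain the following corollary.

**Corollary 4.1.** *Let $\mathcal F$ be any bounded subset of $\mathbb L_2$ and let $r$ be admissible. If $\rho_{\mathcal O_\eta(f)}(\epsilon)\le Cr_\epsilon$ for all $f\in\mathcal F$ and $\epsilon\le 1/2$, then $\tilde f_P$ attains the rate $r$ uniformly on $\bigcup_{f\in\mathcal F}\mathcal O_\eta(f)$. In particular, $\tilde f_P$ attains on this union every admissible rate that some procedure attains there.*

## 5. Maxiset result

### 5.1. The greatest stable maxiset

**Definition 5.1.** *We put $\mathcal T(r)=\{f\in\mathbb L_2:\ \sup_{0<\epsilon\le1/2}r_\epsilon^{-1}K_2(f,\epsilon^2)<\infty\}$.*

**Theorem 5.1.** *Let $r$ be admissible and $f\in\mathbb L_2$.*

*(i) If $f\in\mathcal T(r)$, then $f\circ\phi\in MS(\tilde f_P,r)$ for every bi-Lipschitz $\phi$.*

*(ii) If $f\notin\mathcal T(r)$, then for every procedure $\hat f$ the set $\{\phi:\ f\circ\phi\in MS(\hat f,r)\}$ is meagre in $\mathrm{Diff}^1$.*

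*Consequently, for every procedure $\hat f$,*

$$MS^*(\hat f,r)\subseteq\mathcal T(r)=MS^*(\tilde f_P,r).$$

No uniformity in $\phi$ is required of the competitor.

### 5.2. Maxiset of the pruned tree procedure

With smooth wavelets and $s<1$, the whole maxiset of $\tilde f_P$ is stable.

**Proposition 5.1.** *Suppose that the wavelets are $C^1$. Let $r_\epsilon=\epsilon^{4s/(2s+d)}\log^a(1/\epsilon)$ with $0<s<1$ and $a\ge0$. If $E(f,\epsilon^2)=O(r_\epsilon)$, then $f\in\mathcal T(r)$.*

Together with Propositions 3.1 and 3.2 and Theorem 5.1, this gives:

**Theorem 5.2.** *Under the assumptions of Proposition 5.1 on the wavelets and the rate, $MS(\tilde f_P,r)=\mathcal T(r)$. This maxiset is stable under $\mathrm{Diff}^1$, and it contains every stable maxiset for the rate $r$.*

For $a=0$, the condition on $E$ says that the best approximation of $f$ by trees with $n$ cubes has error $O(n^{-s/d})$. These tree approximation classes [6] are therefore the greatest stable sets on which the rate $\epsilon^{4s/(2s+d)}$ is attainable.

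## 6. On the performances of the pruned tree procedure

### 6.1. Consequences of previous results

By Proposition 3.1, the maxiset of $\tilde f_P$ contains that of any keep-or-kill rule whose retained coefficients form a tree. For the hard tree rule the inclusion is strict, even between the stable parts.

Indeed, take $d=1$, $C^1$ wavelets, $0<s<1$ and the rate $r_\epsilon=(\epsilon^2\log(1/\epsilon))^{2s/(1+2s)}$ of [1]. Let $\beta_Q=(j+1)^s2^{-j(s+1/2)}$ whenever $\ell_Q=2^{-j}$. Complete trees give $E(f,\epsilon^2)=O(r_\epsilon)$, so $f\in\mathcal T(r)$. For small $\lambda$, the first level at which $\beta_Q\le\lambda/2$ has energy of order $\lambda^{4s/(1+2s)}\log^{2s/(1+2s)}(1/\lambda)$. By [1, Theorem 5.2], $f$ is outside the maxiset of the hard tree rule.

### 6.2. More results on approximation

The same optimality holds for compression, in every $\mathbb L_p$. Below, $\Sigma_n$ is the range of an arbitrary decoder with $n$ bits.

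**Theorem 6.1.** *Let $1\le p<\infty$, $\alpha>0$ and $f\in\mathbb L_p$, and let $\Sigma_n\subset\mathbb L_p$ have at most $2^n$ elements. Suppose that $\mathrm{dist}(f\circ\phi,\Sigma_n)=O(n^{-\alpha})$ for a non-meagre set of $\phi\in\mathrm{Diff}^1$. Then $f$ can be approximated in $\mathbb L_p$ with error $O(n^{-\alpha})$ by piecewise constant functions on partitions into at most $n$ dyadic cubes.*

### 6.3. On the regularity of the changes of variables

Stability under $\mathrm{Diff}^1$ does not see smoothness beyond order one. If $f$ is $C^1$ and not constant, then, for $p=2$, $\omega(f,B(x,u))\ge cu^{2+d}$ for $x$ in an open set and $u\le1/8$. Hence $K_2(f,t)\ge ct^{2/(2+d)}$. For $s>1$, Theorem 5.1 is thus still true, but $\mathcal T(r)$ contains no such function. One could try to reach higher smoothness by using only smoother changes of variables. The optimum then disappears.

**Theorem 6.2.** *Let $\gamma>1$, $0<s<\gamma$ and $r_\epsilon=\epsilon^{4s/(2s+d)}$. For every procedure $\hat f$, there are a function $f\notin MS(\hat f,r)$ and a procedure $\hat f'$ such that $f\circ\phi\in MS(\hat f',r)$ for every $C^\gamma$ diffeomorphism $\phi$.*

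In particular, for no $s>0$ is there a greatest maxiset when no stability is required.

## 7. Conclusion

Among functional spaces that do not depend on the choice of $C^1$ coordinates, the maxiset order has a greatest element, and tree pruning reaches it. Any gain in rate over this procedure, even a logarithmic one, is lost after a generic $C^1$ change of variables. The entropy and approximation results hold in every $\mathbb L_p$, $1\le p<\infty$. The statistical results are proved only for the quadratic risk.

## 8. Appendix

The letters $c$ and $C$ denote positive constants whose values may change at each occurrence.

### 8.1. Proofs of Propositions

**Lemma 8.1.** *Let $h$ be a bandwidth and $\Lambda\ge6$. The maximal dyadic cubes with $\Lambda\ell_Q\le\inf_Qh$ form a finite partition $\mathcal P$, in which touching cubes have sides within a factor $3$. With $Q^*=B(x_Q,(\Lambda-1)\ell_Q)$,*

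$$|\mathcal P|\le(2\Lambda+1)^dN(h),\qquad\sum_{Q\in\mathcal P}\omega(f,Q^*)\le(2\Lambda+1)^d\,b(f,h).$$

*Proof.* The partition is finite because $\min h>0$. The parent of $Q\in\mathcal P$ contains a point where $h<2\Lambda\ell_Q$. Hence $\Lambda\ell_Q\le h\le(2\Lambda+1)\ell_Q$ on the closure of $Q$, which gives the claim on touching cubes. Moreover $Q^*\subseteq B(x,h(x))$ for $x\in Q$. Both inequalities follow by integration over each $Q$. □

*Proof of Proposition 3.1.* A tree is determined by listing, for each of its cubes in breadth-first order, which children belong to it. So there are at most $2^{2^dn}$ trees with $n$ cubes. Put $x_T=2^d|T|+1$. Then $\sum e^{-x_T}<\infty$, and $x_T$ bounds the dimension of the model attached to $T$. As $6>(1+\sqrt2)^2$, Theorem 3.1 applies with $\mathrm{pen}(T)=6\epsilon^2x_T$. This gives the upper bound.

For $0<a<1$, Chernoff's bound gives $\mathbb P(\chi_n^2\le an)\le(ea)^{n/2}$. For $a=a(d)$ small, a union bound shows that, with probability at least $1/2$, every tree satisfies $\sum_{Q\in T}|Z_Q|^2\ge a|T|$. On this event the loss on the wavelet coefficients is at least $a(E(f,\epsilon^2)-\epsilon^2)$, whichever tree is chosen. The coefficient $y_0$ adds $\epsilon^2$ to the risk. □

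*Proof of Proposition 3.2.* (i) If $h$ is a bandwidth, so is $h'=h\circ\phi/L$. Since $\phi(B(x,h'(x)))\subseteq B(\phi(x),h(\phi(x)))$,

$$\omega\big(f\circ\phi,B(x,h'(x))\big)\le L^d\,\omega\big(f,B(\phi(x),h(\phi(x)))\big).$$

A change of variables gives $b(f\circ\phi,h')\le L^{3d}b(f,h)$ and $N(h')\le L^{2d}N(h)$.

(ii) Apply Lemma 8.1 with $\Lambda=\max(6,L_\psi+2)$. The strict ancestors of the cubes of $\mathcal P$ form a tree $T$ with $|T|+1\le|\mathcal P|$. The wavelets attached to subcubes of $Q\in\mathcal P$ have mean zero and are supported in $Q^*$. By Bessel's inequality, $\sum_{Q'\subseteq Q}|\beta_{Q'}|^2\le\omega(f,Q^*)$. Sum over $\mathcal P$ and take the infimum over $h$. □

*Proof of Proposition 5.1.* Here $p=2$. For a fixed bandwidth $h$, the map $g\mapsto b(g,h)^{1/2}$ is a seminorm. If $|x-y|<h(x)$, then $\frac23h(y)\le h(x)\le2h(y)$. So Fubini's theorem gives

$$b(g,h)\le C\|g\|_2^2. \tag{8.1}$$

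For a non-empty tree $T$, define the bandwidth $h_T(x)=\frac18\min_{Q\in T}(\ell_Q+\mathrm{dist}(x,Q))$. The minimizing cube, or one of its ancestors, is a cube $Q'\in T$ with $8h_T(x)\le\ell_{Q'}<16h_T(x)$ and $\mathrm{dist}(x,Q')\le\ell_{Q'}$. Therefore

$$N(h_T)\le16^d\sum_{Q\in T}\ell_Q^{-d}\,\mathrm{vol}\{x:\mathrm{dist}(x,Q)\le\ell_Q\}\le C|T|. \tag{8.2}$$

Let $g=a_0+\sum_{Q\in T}a_Q\cdot\psi_Q$. If $Q\in T$ and $\psi_Q$ is not identically zero on $B(x,h_T(x))$, then $8h_T(x)\le\ell_Q+h_T(x)+L_\psi\ell_Q$. Thus $h_T(x)\le C\ell_Q$ and $|x-x_Q|\le C\ell_Q$. There are boundedly many such cubes at each scale, and $\|\nabla\psi_Q\|_\infty\le C\ell_Q^{-1-d/2}$. By the Cauchy–Schwarz inequality,

$$h_T(x)^2\sup_{B(x,h_T(x))}|\nabla g|^2\le C\sum_{Q\in T}|a_Q|^2\ell_Q^{-d}\,\mathbf 1\{|x-x_Q|\le C\ell_Q\}.$$

After integration, we obtain

$$b(g,h)\le C\delta^2\|g\|_2^2\qquad\text{whenever }h\le\delta h_T\text{ and }\delta\le1. \tag{8.3}$$

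From now on constants may depend on $f$. Fix $n$ and put $A=(n+1)^a$ and $t_i=2^{-i(2s+d)}$. Take nearly optimal trees for $E(f,t_i)$, $0\le i\le n$, and form their successive unions. We get non-empty trees $T_0\subseteq\dots\subseteq T_n$, with associated projections $f_i$ of $f$, such that

$$|T_i|\le CA\,2^{id},\qquad\|f-f_i\|_2^2\le CA\,2^{-2is}.$$

Choose $s<\theta<1$ and put $h=\min_{i\le n}2^{-(n-i)\theta}h_{T_i}$. By (8.2),

$$N(h)\le CA\sum_{i\le n}2^{(n-i)\theta d+id}\le CA\,2^{nd}.$$

Write $f=f_0+\sum_{i=1}^n(f_i-f_{i-1})+(f-f_n)$. By (8.3) and (8.1),

$$b(f,h)^{1/2}\le CA^{1/2}\Big(\sum_{i\le n}2^{-(n-i)\theta-is}+2^{-ns}\Big)\le CA^{1/2}2^{-ns}.$$

Hence $K_2(f,t_n)\le C(n+1)^a2^{-2ns}$. Since $K_2(f,\cdot)$ is nondecreasing, $f\in\mathcal T(r)$. □

### 8.2. Proof of Theorem 4.1

We cannot deform independently at all scales and positions, since the derivatives would add up. Instead we translate nested cubes rigidly, so that all the distortion takes place in disjoint shells. Where translating a cube does not increase the entropy, its oscillation is small enough for the bandwidth to be enlarged there.

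We write $\omega(A)=\omega(f,A)$. Constants depend only on $d,p,\eta$.

*STEP 1: Gluing.* For an open set $U$, let $\mathcal D_\eta(U)$ be the set of $\mathrm{id}+v\in\mathcal D_\eta$ with $v$ compactly supported in $U$. These maps send $U$ onto $U$. We say that $U$ *carries* $k\ge0$ if there is a finitely supported probability $\mu$ on $\mathcal D_\eta(U)$ such that

$$\int\exp\Big(-\frac1\tau\int_U|f\circ\phi-g|^p\Big)\mu(d\phi)\le e^{-k}\qquad\text{for all }g\in\mathbb L_p .$$

Every open set carries $0$. By adding independent displacements with disjoint supports, we see that

$$\text{if finitely many disjoint }U_i\subseteq U\text{ carry }k_i,\text{ then }U\text{ carries }\textstyle\sum_ik_i. \tag{8.4}$$

For $R\le1/4$ there is a smooth $3/R$-Lipschitz function $\zeta$ with values in $[0,1]$, equal to $1$ on $B(z,R/2)$ and compactly supported in $B(z,R)$. Taking $\mathrm{id}+\zeta w$, we see that

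$$\text{for }|w|\le\eta R/3,\text{ some element of }\mathcal D_\eta(B(z,R))\text{ is the translation by }w\text{ on }B(z,R/2). \tag{8.5}$$

*STEP 2: Two ways to gain entropy.*

**Lemma 8.2.** *If $u\le1/8$ and $\omega(B(z,u))\ge\tau/C_0$, then $B(z,2u)$ carries a constant $c>0$ that depends only on $C_0,d,p,\eta$.*

*Proof.* Put $V=B(z,u)$ and $q=\lceil3/\eta\rceil$. Cut each segment joining two points of $V$ into $q$ equal parts. Minkowski's inequality gives

$$\omega(V)\le\frac1{\mathrm{vol}\,V}\iint_{V\times V}|f(x)-f(y)|^p\,dx\,dy\le2^dq^p\sup_{|w|\le2u/q}\int_V|f(x+w)-f(x)|^p\,dx .$$

By (8.5), some $\phi\in\mathcal D_\eta(B(z,2u))$ satisfies $\int_V|f\circ\phi-f|^p\ge c\tau$. For any $g$, one of $\int_V|f-g|^p$ and $\int_V|f\circ\phi-g|^p$ is then at least $2^{-p}c\tau$. The uniform law on $\{\mathrm{id},\phi\}$ gives the bound $\frac12(1+e^{-2^{-p}c})<1$. □

Put $M=\lceil54/\eta\rceil\ge108$. Given $V=B(z,u)$ and $U=B(z,Mu)$ with $Mu\le1/4$, let $A_+$ and $A_-$ be the halves of the shell $U\setminus V$ on which the first coordinate of $x-z$ is positive and negative.

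**Lemma 8.3.** *There is a constant $C_1$ such that, if $V$ carries $k$ and*

$$\omega(A_+)+\omega(A_-)\le\tau,\qquad\omega(U)\ge C_1(k+1)\tau,$$

*then $U$ carries $k+1$.*

*Proof.* By scaling $f$, we may assume $\tau=1$. Let $a_\pm$ be constants attaining $\omega(A_\pm)$, and let $\mu$ be a law showing that $V$ carries $k$. Put $w_i=(2iu,0,\dots,0)$ and $V_i=V+w_i$. The cubes $V_1,\dots,V_9$ are disjoint and lie in $B(z,Mu/2)$. By (8.5), for $1\le i\le9$ there is $\chi_i\in\mathcal D_\eta(U)$ equal to $x\mapsto x-w_i$ on this ball.

For $\phi\in\mathcal D_\eta(V)$, the map $\phi\circ\chi_i$ equals $\phi(\cdot-w_i)$ on $V_i$ and equals $\chi_i$ elsewhere. Its displacement is therefore $\eta$-Lipschitz. This displacement vanishes outside a compact subset of $U$, so it is also bounded by $\eta$. Hence $\phi\circ\chi_i\in\mathcal D_\eta(U)$. We draw $i$ uniformly in $\{1,\dots,9\}$ and, independently, $\phi$ from $\mu$.

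Fix $g$. Conditionally on $i$, the expectation to be bounded is at most $Z_i=e^{-D_i}G_i$, where

$$D_i=\sum_{l\in\{1,\dots,9\}\setminus\{i\}}\int_{V_l}|f(\cdot-w_i)-g|^p,\qquad G_i=\int\exp\Big(-\int_V|f\circ\phi-g(\cdot+w_i)|^p\Big)\mu(d\phi)\le e^{-k}.$$

Call $i$ *plausible* if $Z_i>e^{-k-2}$. In that case $D_i<2$, and some $\phi\in\mathcal D_\eta(V)$ satisfies $\int_V|f\circ\phi-g(\cdot+w_i)|^p<k+2$.

Suppose that three indices $i<l<i'$ are plausible. We have $V_l-w_i\subseteq A_+$ and $V_l-w_{i'}\subseteq A_-$. From $D_i<2$ and $D_{i'}<2$ we get

$$\|g-a_+\|_{\mathbb L_p(V_l)}\le3,\qquad\|g-a_-\|_{\mathbb L_p(V_l)}\le3 .$$

Thus $|a_+-a_-|^p\,\mathrm{vol}\,U\le6^pM^d$. Since $l$ is plausible, some $\phi\in\mathcal D_\eta(V)$ also satisfies $\|f\circ\phi-a_+\|_{\mathbb L_p(V)}\le(k+2)^{1/p}+3$. A change of variables gives $\int_V|f-a_+|^p\le C(k+1)$. Adding the contributions of $V$, $A_+$ and $A_-$,

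$$\omega(U)\le\int_U|f-a_+|^p\le C(k+1).$$

This is impossible if $C_1>C$. So at most two indices are plausible, and

$$\frac19\sum_{i=1}^9Z_i\le e^{-k}\,\frac{2+7e^{-2}}9<e^{-k-1}.\qquad\square$$

*STEP 3: A finite set of centres.* Put $t=\tau/C_0$, where $C_0\ge1$ is fixed in Step 4, and $R_j=M^{-j}/8$. Define the pointwise bandwidth

$$h_0(x)=\sup\{u\le R_0:\ \omega(B(x,u))\le t\}.$$

It is $1$-Lipschitz because $\omega$ is monotone for inclusion, and bounded away from zero because $|f|^p$ is integrable. Since $\omega(B(x,u))$ is continuous in $u$, we have $\omega(B(x,h_0(x)))\le t$, with equality when $h_0(x)<R_0$.

Select points one at a time. Each new point minimizes $h_0$ on the compact set of those $x$ for which $B(x,2h_0(x))$ is disjoint from the corresponding balls of the earlier points. Stop when this set is empty or the minimum equals $R_0$. We obtain a finite set $P$, possibly empty, of cardinality $n$. By Lemma 8.2 and (8.4),

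$$\mathbb T^d\text{ carries }cn. \tag{8.6}$$

If $h_0(x)<R_0$, consider the first selected ball that meets $B(x,2h_0(x))$. The point $x$ was eligible when its centre was chosen. Hence

$$h_0(x)<R_0\ \Longrightarrow\ \exists y\in P:\quad h_0(y)\le h_0(x),\quad|x-y|<4h_0(x). \tag{8.7}$$

*STEP 4: A nested family of shells.* We use nested nets, as in computational geometry [13]. The integral $N(h)$ is familiar there as a measure of the size of a mesh [18].

Let $Y_0\subseteq Y_1\subseteq\cdots$ be subsets of $P$, with $Y_j$ maximal among those whose points are at mutual distance at least $R_j$. Every point of $P$ is at distance less than $R_j$ from $Y_j$. A pair $(j,z)$ is *active* if $z\in Y_j$ and $h_0(z)<2R_j$. There are finitely many active pairs. By (8.7) and the Lipschitz property,

$$\{h_0<R_j\}\subseteq\bigcup_{z:\ (j,z)\text{ active}}B(z,5R_j). \tag{8.8}$$

An active pair is *isolated* if $j\ge2$ and no $y\in P$ satisfies $R_{j+2}\le|y-z|<R_{j-1}$. For an isolated pair $I=(j,z)$, put $U_I=B(z,R_j)$ and $V_I=B(z,R_{j+1})$. We need three facts.

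(a) *At most $Cn$ active pairs are not isolated.* At most $2n$ pairs have $j\le1$. For any other such pair $(j,z)$, take $y\in P$ with $R_{j+2}\le|y-z|<R_{j-1}$, and $z'\in Y_{j+3}$ with $|z'-y|<R_{j+3}$. Then $0<|z-z'|<R_{j-2}$. So one of $z,z'$ belongs to $Y_{j+3}\setminus Y_{j-2}$, and we charge the pair to that point. A point is charged for at most five values of $j$. For each of them it is charged boundedly many times, since a ball of radius $R_{j-2}$ contains boundedly many points of $Y_j$.

(b) *For distinct isolated pairs $I=(j,z)$ and $I'=(j',z')$ with $j\le j'$, either $U_I\cap U_{I'}=\emptyset$ or $U_{I'}\subseteq V_I$.* The first case holds if $|z-z'|\ge R_{j-1}$. Otherwise $|z-z'|<R_{j+2}$. If $j'\le j+1$, separation then forces $z'=z$, so $j'=j+1$ and $U_{I'}=V_I$. If $j'\ge j+2$, then $U_{I'}\subseteq B(z,2R_{j+2})\subseteq V_I$. When $U_{I'}\subseteq V_I$, we say that $I'$ is *below* $I$.

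(c) *The halves of $U_I\setminus V_I$ satisfy $\omega(A_+)+\omega(A_-)\le\tau$.* The closed shell is at distance at least $R_{j+1}/2$ from $P$. By (8.7),

$$h_0\ge\varrho:=R_{j+1}/8\quad\text{on the closure of }U_I\setminus V_I. \tag{8.9}$$

Up to a null set, each half is a union of at most $(16M)^d$ grid cubes of side $\varrho$, connected through their faces. This also holds for $d=1$. Two adjacent cubes lie in $B(x,\varrho)$, where $x$ is the centre of their common face, and $\omega(B(x,\varrho))\le t$ by (8.9). So each cube has oscillation at most $t$, and the best constants on adjacent cubes differ by at most $2(t\varrho^{-d})^{1/p}$. Summing along chains of cubes gives $\omega(A_+)+\omega(A_-)\le C_0t$, for a constant $C_0\ge1$ depending only on $d,p,M$. This fixes $C_0$ and proves (c).

We now label the isolated pairs from fine scales to coarse ones. Let $k_I$ be the number of good pairs below $I$. Call $I$ *good* if $\omega(U_I)\ge C_1(k_I+1)\tau$, and *bad* otherwise.

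By induction, $V_I$ carries $k_I$, while $U_I$ carries $k_I+1$ if $I$ is good and $k_I$ if it is bad. Indeed, the statement on $V_I$ follows from (b) and (8.4), applied to the maximal pairs below $I$. The statement on $U_I$ follows from (c) and Lemma 8.3 if $I$ is good, and from (8.4) if it is bad. If $k$ is the total number of good pairs, we conclude that

$$\mathbb T^d\text{ carries }k. \tag{8.10}$$

*STEP 5: Pruning.* Let $\mathcal B$ be the set of bad pairs that are below no other bad pair. The cubes $U_I$, $I\in\mathcal B$, are disjoint, and each contains a point of $P$. Therefore

$$\sum_{I\in\mathcal B}\omega(U_I)\le C_1\tau\sum_{I\in\mathcal B}(k_I+1)\le C_1\tau(k+n). \tag{8.11}$$

Put $\Delta(x)=\max_{(j,z)\in\mathcal B}(R_j-|x-z|)_+$, with $\Delta=0$ if $\mathcal B$ is empty. Then $h=\frac12\max(h_0,\Delta)$ is a bandwidth, and

$$N(h)\le C+C\sum_{j\ge0}R_j^{-d}\,\mathrm{vol}\{2h<R_j\}.$$

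Suppose that $2h(x)<R_j$. By (8.8), $x\in B(z,5R_j)$ for an active pair $(j,z)$. This pair cannot be an isolated pair below some $(j_0,z_0)\in\mathcal B$. Otherwise $j>j_0$ and $|x-z_0|<6R_{j_0+1}$, which would give $\Delta(x)\ge R_{j_0}-6R_{j_0+1}\ge R_j$. So $(j,z)$ is not isolated, or is good, or belongs to $\mathcal B$. By (a),

$$N(h)\le C(1+n+k).$$

The points where $\Delta\le h_0$ contribute at most $tN(h)$ to $b(f,h)$. Any other point $x$ lies in some $U_I$ with $I=(j,z)\in\mathcal B$, and $B(x,h(x))\subseteq U_I$. Moreover $2h(x)\ge R_{j+1}/8$: this follows from the definition of $\Delta$ on $V_I$, and from (8.9) on the shell. These points of $U_I$ therefore contribute at most $C\omega(U_I)$. With (8.11), we obtain

$$K_p(f,\tau)\le b(f,h)+\tau N(h)\le C\tau(1+n+k).$$

By (8.6) and (8.10), $\mathbb T^d$ carries $\max(cn,k)$, which is at least $c'K_p(f,\tau)/\tau-1$. This proves Theorem 4.1. □

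### 8.3. Proofs of the other theorems

*Proof of Theorem 4.2.* Take $\mu$ from Theorem 4.1 with $\tau=t$. If $e^H$ balls of radius $\delta$ cover the orbit, one of them has probability at least $e^{-H}$. Taking its centre as $g$ gives $cK_p(f,t)\le t+\delta^p+tH$.

Conversely, let $h$ be a bandwidth and apply Lemma 8.1 with $\Lambda=6$. For $\phi\in\mathcal D_\eta$ and each $Q\in\mathcal P$, record the dyadic cube of side $\ell_Q$ that contains $\phi^{-1}(x_Q)$. For a largest cube of $\mathcal P$ there are $\ell_Q^{-d}\le|\mathcal P|$ possible entries. Since $\phi^{-1}$ is $2$-Lipschitz, the entry of a cube leaves boundedly many possibilities for that of a touching cube. The touching graph is connected, so there are at most $e^{C|\mathcal P|}$ records.

Suppose that $\phi$ and $\phi'$ have the same record and that $\phi(x)\in Q$. Then $|x-\phi'^{-1}(x_Q)|\le2\ell_Q$, so $\phi'(x)\in Q^*$. On $\phi^{-1}(Q)$, compare both $f\circ\phi$ and $f\circ\phi'$ with the best constant for $f$ on $Q^*$. This gives

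$$\|f\circ\phi-f\circ\phi'\|_p^p\le2^{p+d}\sum_{Q\in\mathcal P}\omega(f,Q^*)\le C\,b(f,h).$$

So $H_p(\mathcal O_\eta(f),\delta)\le CN(h)$ whenever $\delta^p>Cb(f,h)$. Take the infimum over $h$, and note that $t\le K_p(f,t)$. □

*Proof of Theorem 4.3.* The first inequality follows from Propositions 3.1 and 3.2. For the second, take $\mu$ from Theorem 4.1 with $p=2$ and $\tau=\epsilon^2$, and use the law of $F=f\circ\phi$ as a prior. Since $F$ takes finitely many values, the experiment reduces to a finite-dimensional Gaussian one.

Let $I(\sigma)$ be the mutual information between $F$ and $X_\sigma$, and let $m(\sigma)\le\rho_{\mathcal O_\eta(f)}(\sigma)$ be the Bayes risk. The identity of Guo, Shamai and Verdú [12] states that the derivative of $I$ with respect to $\sigma^{-2}$ is $m/2$. As $m$ is nondecreasing,

$$I(\epsilon)=\int_\epsilon^\infty m(\sigma)\,\sigma^{-3}d\sigma\ge\frac{m(\epsilon)}{2\epsilon^2}.$$

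For any probability $\nu\ll\mu$ and any function $G$, Jensen's inequality gives $-\log\int e^{-G}d\mu\le\mathrm{KL}(\nu\,|\,\mu)+\int G\,d\nu$. Apply this with $\nu$ the posterior law given $X_\epsilon$ and $G(\phi)=\|f\circ\phi-g\|_2^2/\epsilon^2$, where $g$ is the posterior mean of $F$. After averaging over $X_\epsilon$, Theorem 4.1 yields

$$c\,\frac{K_2(f,\epsilon^2)}{\epsilon^2}-1\le I(\epsilon)+\frac{m(\epsilon)}{\epsilon^2}\le3I(\epsilon).\qquad\square$$

**Lemma 8.4.** *(i) Let $f\in\mathbb L_p$, and let $\mathcal C_1,\mathcal C_2,\dots$ be closed in $\mathbb L_p$. If $f\circ\phi\in\bigcup_m\mathcal C_m$ for a non-meagre set of $\phi\in\mathrm{Diff}^1$, then $\mathcal O_\eta(f\circ\phi_0)\subseteq\mathcal C_m$ for some $m$, some $\eta>0$ and some $\phi_0\in\mathrm{Diff}^1$.*

*(ii) For any procedure $\hat f$, the sets $\mathcal M_m=\{g:\ \mathbb E_g\|\hat f-g\|_2^2\le mr_\epsilon\text{ for all }\epsilon\le1/2\}$ are closed in $\mathbb L_2$.*

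*Proof.* (i) The map $\phi\mapsto f\circ\phi$ is continuous from $\mathrm{Diff}^1$ to $\mathbb L_p$. This is clear for continuous $f$, and follows in general by density, since the inverse Jacobians are locally uniformly bounded. So one of the closed sets $\{\phi:f\circ\phi\in\mathcal C_m\}$ has an interior point $\phi_0$. As $D\phi_0$ is uniformly continuous, $\phi_0\circ\phi$ tends to $\phi_0$ in $C^1$ when $\eta\to0$, uniformly in $\phi\in\mathcal D_\eta$.

(ii) For fixed $\epsilon$,

$$\mathbb E_g\|\hat f-g\|_2^2=\mathbb E_0\Big[\|\hat f-g\|_2^2\exp\Big(\frac{2X_\epsilon(g)-\|g\|_2^2}{2\epsilon^2}\Big)\Big].$$

By Fatou's lemma along almost surely convergent subsequences, this is lower semicontinuous in $g$. □

*Proof of Theorem 5.1.* Part (i) follows from Propositions 3.1 and 3.2. For (ii), suppose that the set is not meagre. By Lemma 8.4, some $\mathcal M_m$ contains an orbit $\mathcal O_\eta(f\circ\phi_0)$. The minimax risk on this orbit is then at most $mr_\sigma$ for $\sigma\le1/2$, and it is bounded for $\sigma>1/2$. Theorem 4.3 and admissibility give $f\circ\phi_0\in\mathcal T(r)$. By Proposition 3.2(i), $f\in\mathcal T(r)$. The last assertion follows because $\mathrm{Diff}^1$ is not meagre in itself and its elements are bi-Lipschitz. □

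*Proof of Theorem 6.1.* Apply Lemma 8.4(i) to $\mathcal C_m=\{g:\mathrm{dist}(g,\Sigma_n)\le mn^{-\alpha}\text{ for all }n\ge1\}$. For some $m,\eta,\phi_0$ and all $n$, we get $H_p(\mathcal O_\eta(f\circ\phi_0),mn^{-\alpha})\le n$. By Theorem 4.2 and Proposition 3.2(i),

$$K_p(f,n^{-\alpha p-1})\le Cn^{-\alpha p}.$$

So there is a bandwidth with $N(h)\le Cn$ and $b(f,h)\le Cn^{-\alpha p}$. Lemma 8.1 gives a partition into at most $Cn$ cubes with approximation error at most $Cn^{-\alpha}$. Rescaling $n$ finishes the proof. □

*Proof of Theorem 6.2.* Choose $\nu$ with $s/\gamma<\nu<\min(1,s)$. Suppose that $MS(\hat f,r)$ contains the Hölder space $C^\nu(\mathbb T^d)$. By Lemma 8.4(ii) and Baire's theorem, some $\mathcal M_m$ contains a ball of this space. For each $n$, this ball contains a translate of a hypercube spanned by $n^d$ disjointly supported bumps of $\mathbb L_2$-norm $cn^{-\nu-d/2}$. When this norm is of order $\epsilon$, the Bayes risk for independent random signs is at least $cn^d\epsilon^2\asymp\epsilon^{4\nu/(2\nu+d)}$. This is not $O(r_\epsilon)$, since $\nu<s$. Hence there is $f\in C^\nu\setminus MS(\hat f,r)$.

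Let $\mathcal G_n$ be the set of diffeomorphisms having a lift to $[0,1]^d$ of $C^\gamma$-norm at most $n$. By Kolmogorov and Tikhomirov [15], its entropy at radius $u$ in the uniform norm is at most $C_nu^{-d/\gamma}$. Moreover $\|f\circ\phi-f\circ\phi'\|_2\le C\|\phi-\phi'\|_\infty^\nu$ and $\gamma\nu>s$. So, for each $i\ge1$, the set $\{f\circ\phi:\phi\in\mathcal G_n\}$ has a non-empty $2^{-i}$-net $\mathcal N_{n,i}$ in $\mathbb L_2$ with $\log|\mathcal N_{n,i}|\le C_n2^{id/s}$.

Apply Theorem 3.1 to the spans of the single points of all these nets. Use the weight $x=\log|\mathcal N_{n,i}|+n+i$ and the penalty $2\epsilon^2(1+\sqrt{2x})^2$. For $\phi\in\mathcal G_n$, the resulting procedure $\hat f'$ has risk at $f\circ\phi$ at most

$$C_n\inf_{i\ge1}\big(4^{-i}+\epsilon^22^{id/s}\big)\le C_n'\,\epsilon^{4s/(2s+d)} .$$

Every $C^\gamma$ diffeomorphism belongs to some $\mathcal G_n$. □
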